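\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\textbf{The winding of planar integrated Brownian motion\\[.2cm] and the three-anyon problem}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.4cm}

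\noindent\textbf{Abstract:} We determine the law of the winding angle of the loops of planar integrated Brownian motion. A Kontorovich--Lebedev transform of its characteristic function is characterized by an explicit rational difference equation. A Green function of three ideal anyons satisfies the same equation, and the two objects coincide. As a consequence, the winding $\Theta_t$ of the free process satisfies $\E[e^{ik\Theta_t}]\sim h\,t^{-\psi(k)}$ for small complex $k$, where $4+2\psi(k)$ is the ground state energy of three anyons in a harmonic trap, at distance $k$ from Fermi statistics. We also obtain the penalization of the process by its winding.

\section{Introduction}

Let $\theta_t$ be the angle wound around the origin up to time $t$ by a planar Brownian motion. By Spitzer's computation \cite{Spi}, $\E[e^{ik\theta_t}]$ is of order $t^{-|k|/2}$. This exponent has a quantum meaning. For $|k|\le1$, the number $1+|k|$ is the ground state energy of the relative motion of \emph{two anyons} in a harmonic trap, that is, of two particles whose wave function is multiplied by $e^{i\pi k}$ when they are exchanged \cite{LM}.

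We study the same question for the integrated Brownian motion
$$X_t=x+\int_0^tB_u\,du .$$
When $B$ is real, the natural winding is that of the pair $(X,B)$, and it is counted by the zeros of $X$. The joint laws of these zeros and of the crossing speeds were computed by McKean \cite{McK} and Lachal \cite{Lac1}. The process conditioned to have no zero was studied by Groeneboom, Jongbloed and Wellner \cite{GJW}, and Profeta \cite{Pro} used these formulae to penalize $X$ by its $n^{\text{th}}$ zero and by other weights, in the sense of Roynette, Vallois and Yor \cite{RVY,RY}. All this relies on the Markov chain formed by the successive zeros.

When $B$ is complex, $X$ is a $\mathcal C^1$ curve which avoids the origin, and no such chain is available. For smooth planar Gaussian processes, Le Doussal, Etzioni and Horovitz \cite{LEH} computed the variance of the winding $\Theta_t$, and $\E[e^{ik\Theta_t}]$ for integer $k$, which only depends on the endpoints. They left open the full law, that is, the case of non-integer $k$, as well as the winding of loops. Central limit theorems were later proved in \cite{BF,ADL}.

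We answer these questions for integrated Brownian motion, and the answer involves \emph{three} anyons. Unlike the two-anyon problem, this one is not elementary. Some of its levels are linear in the statistics parameter and were found by Wu \cite{Wu}. The others, which include the ground state near Fermi statistics, are nonlinear. They have been studied numerically and by perturbation theory, see \cite{KM,SVZ,MMOR,PTS} and the survey \cite{Lun}. Let $E(k)$ be the ground state energy of the relative motion at distance $k$ from Fermi statistics. We shall prove that, for small complex $k$,
\begin{equation}\label{eq:main}
\E\big[e^{ik\Theta_t}\big]\ \mathop{\sim}_{t\to+\infty}\ h\,t^{-\psi(k)}\qquad\text{with}\qquad 4+2\psi(k)=E(k).
\end{equation}
This is a consequence of an exact identity, valid for all real $k$, between the law of the winding of loops and a three-anyon Green function. To prove it, we show that both sides satisfy the equation
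\begin{equation}\label{eq:lattice}
\nu\big[U(\nu+1,k)+U(\nu-1,k)+U(\nu,k+\eps)\big]=\eps\big[U(\nu+1,k)-U(\nu-1,k)\big]\big[k+\eps+U(\nu,k+\eps)\big]
\end{equation}
for $\eps=\pm1$, and that this equation has only one non-trivial solution in a natural class.

Several of the tools are classical. The Kontorovich--Lebedev transform was used on the line in \cite{McK,Lac1}. Our differentiation formula is of the same kind as the Rice formulae for the density of a Gaussian maximum \cite{AW}. Applying symmetry operators to solutions with prescribed singularities is the method of Sato, Miwa and Jimbo \cite{SMJ}, and invariant polynomials were recently used by Biroli \cite{Bir} for a Brownian capture problem. To our knowledge, Equation \eqref{eq:lattice} and the link between the two problems are new.\\

\noindent The paper is organized as follows:
\begin{itemize}
\item[-] Section \ref{sec:2} introduces the loops and gives exponential moments for their winding.
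\item[-] In Section \ref{sec:3}, we construct the exponent $\psi$ and penalize $X$ by its winding.
\item[-] In Section \ref{sec:4}, we derive \eqref{eq:lattice} and show that it determines the law of the winding.
\item[-] Section \ref{sec:5} contains the identification with three anyons.
\item[-] The two computational proofs on the anyon side are given in Section \ref{sec:6}.
\end{itemize}

\section{Preliminaries}\label{sec:2}

\subsection{Notations}

The real and imaginary parts of $B$ are independent Brownian motions of variance $t/2$, and $(\F_t)$ is their filtration. We write $\Pb_\x$ for the law of $(X,B)$ started from $\x=(x,v)\in\C^2$, and $X^0$ for the process started from $(0,0)$. The transition density of $(X,B)$ satisfies
\begin{equation}\label{eq:p}
p_t(0,v;0,b)=\frac{12}{\pi^2t^4}\exp\Big(-\frac4t\big(|v|^2+|b|^2+\re(\bar vb)\big)\Big).
\end{equation}
The zeros of $\re X$ are countable and $\im X$ is independent of them, so $X$ does not vanish at positive times. For $\x\ne(0,0)$, we let $\Theta_t$ be the increment of a continuous argument of $X$ over $(0,t]$. The letter $\delta$ denotes a positive absolute constant, which we may decrease finitely many times.

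\subsection{Loops}

For $v,w\in\C\setminus\{0\}$, consider the particle launched from the origin with velocity $v$ under a constant force:
$$Y_u=vu+wu^2+X^0_u\qquad(u\ge0).$$
By Girsanov's theorem, the law of $Y$ on $[0,u]$ has the density
\begin{equation}\label{eq:gir}
\exp\big(4\re(\bar w(B_u-v))-4|w|^2u\big)
\end{equation}
with respect to $\Pb_{(0,v)}$. Since $Y_u\sim vu$ at $0$ and $Y_u\sim wu^2$ at infinity, its total winding $\Theta$ is finite and belongs to $\arg(\bar vw)+2\pi\Z$. By rotation and scaling, the law of $\Theta$ only depends on $\zeta=\bar vw$. We set
$$\chi_k(\zeta)=\E\big[e^{ik\Theta}\big].$$

\begin{lemma}\label{lem:loop}
\begin{enumerate}[$i)$]
\item The process $(u^3Y_{1/u})$ has the law of $Y$ with $v$ and $w$ exchanged.
\item The winding of the \emph{loop} obtained by conditioning $(X,B)$ to go from $(0,v)$ to $(0,b)$ in time $t$ has the characteristic function $\chi_k(-\bar vb/t)$.
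\end{enumerate}
\end{lemma}

\begin{proof}
These invariances are known, see \cite{Lac2}. The covariance of $X^0$ is $s^2(3u-s)/6$ for $s\le u$, and it is preserved by the inversion of Point $i)$. For Point $ii)$, take $t=1$ by scaling. The loop has the mean $vs(1-s)^2-bs^2(1-s)$ and the covariance $s^2(1-u)^2(3u-s-2su)/6$. It is therefore distributed as $(1-s)^3Y_{s/(1-s)}$ with $w=-b$.
\end{proof}

\subsection{Exponential moments}

\begin{lemma}\label{lem:exp}
There exist $\delta>0$ and $C<\infty$ such that:
\begin{enumerate}[$i)$]
\item $\E_\x[e^{\delta|\Theta_1|}]<\infty$ for every $\x\ne(0,0)$;
\item the winding $\theta$ of $X^0$ over $[1,t]$ satisfies $\E[e^{\delta|\theta|}]\le C$ for $1\le t\le e^2$;
\item $\E[e^{\delta|\Theta|}]\le Ce^{|\zeta|}(1+1/|\zeta|)^{1/4}$ for every $\zeta\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a fixed projection of $X$ has $N$ zeros in an interval, the winding over this interval is at most $\pi(N+1)$ in absolute value. Consider then a real integrated Brownian motion started from $(0,b)$, with successive zeros $T_n$. By McKean \cite{McK}, the ratios $|B_{T_{n+1}}/B_{T_n}|$ are independent with density $\frac3{2\pi}\frac{y^{3/2}}{1+y^3}$, hence $\E[1/|B_{T_n}|]=2^{-n}/|b|$. With $S=\sup_{u\le e^2}|B_u|$, the Cauchy--Schwarz inequality gives
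$$\Pb(T_n\le e^2)\le\E\big[(S/|B_{T_n}|)^{1/2}\big]\le C(1+1/|b|)^{1/2}\,2^{-n/2}.$$
Projecting on the direction of $v$, we obtain some $\delta_0>0$ such that
\begin{equation}\label{eq:mom}
\E_{(0,v)}\big[e^{\delta_0|\Theta_1|}\big]\le C(1+1/|v|)^{1/2}.
\end{equation}
For another starting point, let $q_u$ be the density of the real pair at time $u$. By Rice's formula and the Markov property, the number $N$ of zeros in an interval $I$ of length at most $e^2$ satisfies
$$\Pb(N\ge n+1)\le C2^{-n/2}\int_I\int_\R|b|(1+1/|b|)^{1/2}q_u(0,b)\,db\,du .$$
The integral is finite if $I=(0,1]$ and the initial position is not zero, and also if $I=[1,e^2]$. This proves Points $i)$ and $ii)$.

For Point $iii)$, choose $|v|=|w|=|\zeta|^{1/2}$. By Lemma \ref{lem:loop} and the Cauchy--Schwarz inequality, it is enough to bound the moment of order $2\delta$ of the winding over $(0,1]$. The density \eqref{eq:gir} at $u=1$ has the norm $e^{|\zeta|}$ in $L^{5/4}$. We conclude by H\"older's inequality and \eqref{eq:mom}, with $\delta=\delta_0/10$.
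\end{proof}

\section{Penalization with the winding}\label{sec:3}

\begin{theorem}\label{theo:pen}
There exists an even holomorphic function $\psi$ on the disc $|k|<\delta$, with $\psi(0)=0$, such that the following holds for every $\x\ne(0,0)$.
\begin{enumerate}[$i)$]
\item There is a function $h_k(\x)$, holomorphic in $k$ and equal to $1$ at $k=0$, such that
$$\E_\x\big[e^{ik\Theta_t}\big]=t^{-\psi(k)}\big(h_k(\x)+O(t^{-1/4})\big)\qquad(t\to+\infty),$$
uniformly in $k$.
\item Let $\lambda\in(-\delta,\delta)$ and $h=h_{-i\lambda}$. Then $h>0$ and, for every $s>0$ and $\Lambda_s\in\F_s$,
$$\lim_{t\to+\infty}\frac{\E_\x[1_{\Lambda_s}e^{\lambda\Theta_t}]}{\E_\x[e^{\lambda\Theta_t}]}=\E_\x\Big[1_{\Lambda_s}\,e^{\lambda\Theta_s}\frac{h(X_s,B_s)}{h(\x)}\Big].$$
The right-hand side defines a probability measure on $\F_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the spectral method of Nagaev and Guivarc'h, see \cite{HH}. The process $\xi_s=(e^{-3s/2}X_{e^s},e^{-s/2}B_{e^s})$ is a homogeneous Gaussian Markov process. Its invariant law $\gamma$ is that of $\xi_0$ under $\Pb_{(0,0)}$. Under $\gamma$, the maximal correlation $\varrho_s$ of $\xi_0$ and $\xi_s$ is smaller than $1$, non-increasing, and $O(e^{-s/2})$. Let $\theta_s$ be the winding of the first coordinate over $[0,s]$, and set
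$$T^k_sf=\E\big[e^{ik\theta_s}f(\xi_s)\,\big|\,\xi_0=\cdot\,\big],\qquad\langle f,g\rangle=\int fg\,d\gamma .$$
With $a=2/(1+\varrho_1)>1$, Nelson's inequality \cite{Nel} gives $\|g(\xi_0)f(\xi_s)\|_a\le\|g\|_2\|f\|_2$ for $s\ge1$. By H\"older's inequality and Lemma \ref{lem:exp} $ii)$, the operators $T^k_s$, $1\le s\le2$, are thus uniformly bounded on $L^2(\gamma)$ and holomorphic in the strip $|\im k|<\delta$. The operator $T^0_1$ has the simple eigenvalue $1$, and the rest of its spectrum lies in the disc of radius $e^{-1/2}$. Perturbation theory and the semigroup property yield, for $|k|<\delta$ and $s\ge1$,
\begin{equation}\label{eq:gap}
T^k_s=e^{-s\psi(k)}\big(\Pi_k+O(e^{-s/4})\big),
\end{equation}
where $\psi$ and the rank one projection $\Pi_k$ are holomorphic. By reflection, $\psi$ is even.

We need the following observation. Suppose that the law of a random variable $\xi$ is a translate of $\gamma$, with density $D$, and that $\E[e^{\delta|\theta|}]<\infty$. Then
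\begin{equation}\label{eq:L2}
D\cdot\E[e^{ik\theta}\mid\xi=\cdot\,]\ \text{ belongs to }L^2(\gamma)\text{ and is holomorphic in }k
\end{equation}
for $|\im k|<\delta/4$. Indeed, its squared norm is at most $\E[D(\xi)e^{2|\im k||\theta|}]$, and $D(\xi)$ has moments of all orders.

Let $m_{\x,k}$ be the function \eqref{eq:L2} for $\xi=(X_1,B_1)$ and $\theta=\Theta_1$ under $\Pb_\x$. Then $\E_\x[e^{ik\Theta_t}]=\langle m_{\x,k},T^k_{\log t}1\rangle$, and Point $i)$ follows with $h_k(\x)=\langle m_{\x,k},\Pi_k1\rangle$.

For $k=-i\lambda$, we have $m_{\x,k}>0$, while $\Pi_k1$ is non-negative and not zero. Hence $h>0$. By scaling we may take $s=1$. The variables $t^{\psi(k)}\E_\x[e^{\lambda\Theta_t}|\F_1]$ converge in $L^1$ by \eqref{eq:gap} and \eqref{eq:L2}. By Point $i)$ and the Markov property, their limit is $e^{\lambda\Theta_1}h(X_1,B_1)$. This gives the formula of Point $ii)$. The resulting laws are consistent, and they extend to $\F_\infty$ on the canonical space, see \cite{RY}.
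\end{proof}

The same exponent governs long loops. Define
\begin{equation}\label{eq:F}
F(r,k)=\frac{48}{\pi^2}\int_0^{2\pi}e^{4r\cos\varphi}\chi_k(re^{i\varphi})\,d\varphi .
\end{equation}

\begin{proposition}\label{prop:small}
For $|\im k|<\delta$, there exists $G_k\in L^2(\gamma)$ such that $F(r,k)=\langle m_{(0,1),k},T^k_{2\log(1/r)}G_k\rangle$ for small $r$. In particular, for $|k|<\delta$,
$$F(r,k)=r^{2\psi(k)}\big(A(k)+O(r^{1/2})\big)\qquad(r\to0),\qquad\text{with }A(k)\ne0.$$
\end{proposition}

\begin{proof}
Take $v=r$ and $w=e^{i\varphi}$. By \eqref{eq:gir},
$$e^{4r\cos\varphi}\chi_k(re^{i\varphi})=\E_{(0,r)}\big[e^{ik\Theta_1}G_{k,\varphi}(X_1,B_1)\big],\qquad G_{k,\varphi}(x,b)=e^{4\re(\bar wb)-4}\,\E\big[e^{ik\theta}\mid(Y_1,Y_1')=(x,b)\big],$$
where $\theta$ is the winding of $Y$ after time $1$. The function $G_{k,\varphi}$ does not depend on $v$, and it has the form \eqref{eq:L2} when $v=0$. In that case, by time inversion, $\theta$ is distributed as $-\Theta_1$ under $\Pb_{(0,w)}$. Hence $G_{k,\varphi}$ is bounded in $L^2(\gamma)$, uniformly in $\varphi$. We integrate in $\varphi$, scale time by $r^2$ and apply \eqref{eq:gap}. Finally, $A$ is continuous and $A(0)=96/\pi$.
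\end{proof}

\section{A difference equation for the law of the winding}\label{sec:4}

Let $K_\nu$ be Macdonald's function, and set
\begin{equation}\label{eq:U}
U(\nu,k)=\sin(\pi k)\int_0^{\infty}K_\nu(8r)F(r,k)\,r\,dr .
\end{equation}
By Lemma \ref{lem:exp} $iii)$, $U$ is holomorphic and bounded for $|\re\nu|\le3/2$ and $|\im k|<\delta$. For real $k$, it is holomorphic in $|\re\nu|<2$. It is even in $\nu$ and, by reflection, odd in $k$.

The function $U$ determines the law of the winding of loops. Indeed, the Kontorovich--Lebedev transform is injective, and since $e^{i\Theta}=e^{i\varphi}$, the numbers $F(r,k+j)$, $j\in\Z$, are up to a constant the Fourier coefficients of $\varphi\mapsto e^{4r\cos\varphi}\chi_k(re^{i\varphi})$.

\subsection{The equation}

\begin{theorem}\label{theo:eq}
The function $U$ satisfies \eqref{eq:lattice} for $\eps=\pm1$, $|\re\nu|<1/2$ and $|\im k|<\delta$.
\end{theorem}

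\begin{proof}
By oddness and analyticity, we may assume that $\eps=1$ and that $k$ is real. Fix $w$ and write
$$Y_u=u(v-\Gamma_u),\qquad\Gamma_u=-wu-X^0_u/u .$$
Then $\Theta=\Theta(v)$ is the winding around $v$ of the $\mathcal C^1$ curve $\Gamma$, which goes from $0$ to infinity and does not depend on $v$. We shall differentiate $f(v)=e^{ik\Theta(v)}$ in the sense of distributions on $\C\setminus\{0\}$.

Off the curve, $\Theta(v)+\arg v$ is locally constant, so that $\bar v\partial_{\bar v}f=\frac k2f$. If $v=\Gamma_u$, put $b=Y'_u=-u\Gamma'_u$, and let $\Theta'$ and $\Theta''$ be the windings of $Y$ before and after $u$. Conditionally on $Y_u=0$ and $Y'_u=b$, the past of $Y$ is a loop, and its future is an independent process with parameters $(b,w)$. By Lemma \ref{lem:loop}, $\Theta'$ and $\Theta''$ have the characteristic functions $\chi_k(\zeta_1)$ and $\chi_k(\zeta_2)$, where
$$\zeta_1=-\bar vb/u,\qquad\zeta_2=\bar bw .$$
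Moreover, $Y$ has no other positive zero. By Fubini's theorem, the times at which $\Gamma$ is at a multiple point therefore form a null set.

Fix a unit vector $e$. By the preceding remark and Sard's lemma, almost every line parallel to $e$ meets $\Gamma$ transversally, at simple points which form a locally finite set. If such a point $v=\Gamma_u$ is moved in the direction $e$, the path $Y$ passes on one side of the origin. Its winding tends to $\Theta'+\Theta''-\pi$ if $\im(\bar be)>0$, and to $\Theta'+\Theta''+\pi$ if $\im(\bar be)<0$. We sum these jumps along each line and integrate over the lines. By the area formula, the singular part of $\partial_ef$ is the measure
$$-2i\sin(\pi k)\int_0^\infty\frac{\im(\bar be)}{u}\,e^{ik(\Theta'+\Theta'')}\,\delta_{\Gamma_u}\,du .$$
The density of $(\Gamma_u,-u\Gamma'_u)$ at $(v,b)$ is $u^2\rho_u(b)$, where $\rho_u(b)$ is the density of $(Y_u,Y'_u)$ at $(0,b)$. Write $\zeta=re^{i\varphi}$ and $\zeta_l=r_le^{i\varphi_l}$. From \eqref{eq:p} and \eqref{eq:gir},
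$$\rho_u(b)=\frac{12}{\pi^2u^4}\,M\,e^{4\re(\zeta_1+\zeta_2-\zeta)},\qquad M=\exp\Big(-4\Big(\frac{rr_1}{r_2}+\frac{rr_2}{r_1}+\frac{r_1r_2}{r}\Big)\Big).$$
In particular $u|b|\rho_u(b)$ is integrable, locally uniformly in $v\neq0$, and we may take expectations. Combining $e=1$ and $e=i$, and using $\bar v\partial_{\bar v}=\zeta\partial_\zeta$, we obtain
$$\zeta\partial_\zeta\chi_k=\frac k2\chi_k-\sin(\pi k)\int_0^\infty\!\!\int_\C u^2\zeta_1\,\rho_u(b)\,\chi_k(\zeta_1)\chi_k(\zeta_2)\,d^2b\,du .$$
Now $\varphi=\varphi_1+\varphi_2+\pi$ modulo $2\pi$, and $u^{-2}du\,d^2b=r^{-1}dr_1\,dr_2\,d\varphi_1$. We multiply by $\frac{96}{\pi^2}e^{4\re\zeta}$ and integrate in $\varphi$. Since $e^{i\varphi}\chi_k=\chi_{k+1}$, this gives
\begin{equation}\label{eq:ric}
(r\partial_r-k)F(r,k)-4rF(r,k+1)=-\frac{\sin(\pi k)}{2r}\int_0^\infty\!\!\int_0^\infty M\,r_1F(r_1,k+1)F(r_2,k)\,dr_1dr_2 .
\end{equation}

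It remains to integrate \eqref{eq:ric} against $K_\nu(8r)\,dr$. All the integrals converge absolutely, because $|F|\le Ce^{4r}$. Let $c(\nu,k)$ be the integral in \eqref{eq:U}, $c_\pm=c(\nu\pm1,k)$ and $c^\uparrow=c(\nu,k+1)$. The recurrences of $K_\nu$ give
$$a:=\int_0^\infty K_\nu(8r)F(r,k)\,dr=\frac4\nu(c_+-c_-),\qquad\int_0^\infty K_\nu(8r)\,r\partial_rF(r,k)\,dr=4(c_++c_-)-a .$$
Macdonald's formula \cite[6.653.2]{GR} reads $\int_0^\infty MK_\nu(8r)\,dr/r=2K_\nu(8r_1)K_\nu(8r_2)$. Therefore
$$4(c_++c_-)-(1+k)a-4c^\uparrow=-\sin(\pi k)\,c^\uparrow a .$$
Multiplying by $\frac\nu4\sin(\pi k)$ and using $U(\nu,k+1)=-\sin(\pi k)c^\uparrow$, we get \eqref{eq:lattice}.
\end{proof}

\subsection{Uniqueness and the exponent}

No boundary data need to be added to \eqref{eq:lattice}: the amplitude of the solution is fixed by the nonlinearity.

\begin{theorem}\label{theo:uni}
\begin{enumerate}[$i)$]
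\item For $j\in\{-1,0,1\}$, let $U_j=\sum_{n\ge1}\kappa^nu_{j,n}(\nu)$ be formal power series, whose coefficients are holomorphic and of polynomial growth in the strip $|\re\nu|<3/2$. Assume that they satisfy \eqref{eq:lattice} for $|\re\nu|<1/2$, with $k=j+\kappa$ and $(j,\eps)=(0,1),(0,-1),(1,-1)$. If $u_{0,1}\not\equiv0$, then $U_j$ is the Taylor series of $U(\nu,j+\kappa)$.
\item For small $k\ne0$, $U(\cdot,k)$ extends meromorphically to a neighborhood of $\nu=2$, with a pole at $2+2\psi(k)$. The number $2\psi(k)$ is the unique small solution $x$ of
$$x=k+U(1+x,k+1).$$
\item As $k\to0$, $\ \psi(k)=\frac94\log\big(\frac43\big)k^2+O(k^4)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let two solutions agree up to order $n-1$, and let $d_j$ be the difference of their coefficients of order $n$. The three equations give $d_{-1}=d_1$ and
$$\nu\big[d_0(\nu+1)+d_0(\nu-1)+d_1(\nu)\big]=d_0(\nu+1)-d_0(\nu-1),\qquad d_1(\nu+1)+d_1(\nu-1)+d_0(\nu)=0.$$
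By the growth assumption, $d_j(\nu)=\int e^{\nu s}\hat d_j(s)\,ds$ for some distributions $\hat d_j$. Put $D(s)=4\cosh^2s-1$. The system becomes $\hat d_0=-2\cosh(s)\,\hat d_1$ and $(D\hat d_1)'=-\frac12D'\hat d_1$. As $D$ does not vanish, $\hat d_1$ is a multiple of $D^{-3/2}$. Since $\int_\R e^sD^{-3/2}ds=1/3$, there is a number $t$ such that
\begin{equation}\label{eq:lin}
d_{\pm1}(\nu)=3t\int_\R e^{\nu s}D(s)^{-3/2}ds,\qquad d_{\pm1}(1)=t,\qquad d_0(0)=-2t .
\end{equation}

To find $t$, set $W_\eps=\kappa+\eps+U_\eps(\nu)$. The two equations with $j=0$ read
\begin{equation}\label{eq:linear}
(\nu-\eps W_\eps)\,U_0(\nu+1)+(\nu+\eps W_\eps)\,U_0(\nu-1)+\nu U_\eps(\nu)=0 .
\end{equation}
We eliminate $U_0(\nu+1)$ between them. The resulting relation extends to $-1/2<\re\nu<3/2$. At $\nu=1$, it is
\begin{equation}\label{eq:norm}
2a_1a_{-1}+\big(2U_0(0)-\kappa\big)(a_1+a_{-1})=0,\qquad\text{where }a_\eps=\kappa+U_\eps(1).
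\end{equation}
Comparing with the zero solution, we see that $(u_{j,1})$ has the form \eqref{eq:lin}, with $t\ne0$. The coefficient of $\kappa^2$ in \eqref{eq:norm} is $-6t(1+t)$, hence $t=-1$. Thus $a_{\pm1}=O(\kappa^2)$ and $2U_0(0)-\kappa=3\kappa+O(\kappa^2)$. If now two non-trivial solutions agree up to order $n-1\ge1$, the coefficients of $\kappa^{n+1}$ in \eqref{eq:norm} differ by $6t$, so that $t=0$. This proves uniqueness. The Taylor series of $U$ satisfy the assumptions by Theorem \ref{theo:eq} and Cauchy's inequalities, and they are non-trivial because $F(r,0)>0$.

For Point $ii)$, we use $K_\nu(8r)=\frac12\Gamma(\nu)(4r)^{-\nu}(1+O(r))$, which holds for $\re\nu>1$. By Proposition \ref{prop:small}, $U(\cdot,k)$ then extends to $0\le\re\nu<9/4$, with a single pole at $2+2\psi(k)$. In \eqref{eq:linear} with $\eps=1$, only $U_0(\nu+1)$ is singular at $\nu=1+2\psi(k)$, so its coefficient must vanish there. This is the stated equation. Its small solution is unique by the implicit function theorem, since $U(\cdot,1)=0$.

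As $\psi$ is even and $u_{1,1}(1)=-1$, Point $ii)$ gives $2\psi(k)=u_{1,2}(1)k^2+O(k^4)$. We have $u_{0,2}=0$ by oddness, so that the terms of order $\kappa^2$ in \eqref{eq:lattice} yield
$$\nu u_{1,2}(\nu)=\big(u_{0,1}(\nu+1)-u_{0,1}(\nu-1)\big)\big(1+u_{1,1}(\nu)\big).$$
By \eqref{eq:lin}, $u_{0,1}(\nu)\sim3/(2-\nu)$ as $\nu\uparrow2$. Letting $\nu\uparrow1$ and integrating by parts,
$$u_{1,2}(1)=-3u_{1,1}'(1)=9\int_\R\frac{s\sinh s}{D(s)^{3/2}}\,ds=18\int_0^\infty\Big(\frac{\cosh s}{\sqrt{D(s)}}-\frac12\Big)ds=\frac92\log\frac43 .\qedhere$$
\end{proof}

\begin{remark}
Point $iii)$ agrees with the variance formula of \cite{LEH}. Their diffusion constant $\int_0^\infty c'^2/(1-c^2)$ equals $\frac94\log\frac43$ for the correlation $c(s)=\frac32e^{-s/2}-\frac12e^{-3s/2}$ of $(e^{-3s/2}X^0_{e^s})$.
\end{remark}

\section{The three-anyon problem}\label{sec:5}

\subsection{Notations}

The relative configurations of three points form the space $\{y\in\C^3:y_1+y_2+y_3=0\}$. We use the unitary coordinates
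$$Z=\frac{y_1+y_2-2y_3}{\sqrt6},\qquad z=\frac{y_1-y_2}{\sqrt2}.$$
Permutations act on $(Z,z)$ by real orthogonal matrices, and the collisions are the zeros of $\Delta=z(3Z^2-z^2)$. For $\kappa\in(-1,1)$, an anyonic wave function is a multivalued function
$$\Phi=e^{i\kappa\arg\Delta}\phi,\qquad\phi\text{ antisymmetric}.$$
The value $\kappa=0$ describes fermions, and $\kappa\to\pm1$ bosons. We say that $\Phi$ belongs to the \emph{sector} $j\in\Z$ if $\phi(e^{i\alpha}y)=e^{ij\alpha}\phi(y)$. Its angular momentum is then $j+3\kappa$.

Let $\A_\kappa$ be the operator associated with the form $\int_{S^3}|\nabla\phi+i\kappa\phi\nabla\arg\Delta|^2$, on the antisymmetric functions of $H^1(S^3)$. Near $z=0$, such a function only has odd Fourier modes $l$ in $\arg z$, and $|l+\kappa|\ge(1-|\kappa|)|l|$. Hence $\int|\phi|^2/|\Delta|^2$ is controlled by the form and the $L^2$ norm. It follows that $\A_\kappa$ is positive, has compact resolvent, and extends to a holomorphic family of type (B) near $(-1,1)$, see \cite[Chapter VII]{Kat}.

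We call $\nu>1$ a \emph{level} of the sector $j$ if $\nu^2-1$ is an eigenvalue of $\A_\kappa$ in this sector. By separation of the radius, the energies of $-\frac12\nabla^2+\frac12|y|^2$ are the numbers $\nu+1+2n$, $n\ge0$. At $\kappa=0$, the lowest level is $\nu=3$. It is simple, with the eigenfunction $\phi_0=z\bar Z-\bar zZ$ in the sector $0$. The ground state energy $E(\kappa)$ is thus analytic near $0$, and $E(0)=4$.

Now let $\kappa\neq0$ and $\nu\in\C$. A \emph{$\nu$-solution} is a function $\Phi$ of the sector $j$, homogeneous of degree $\nu-1$ and harmonic off the collisions. Equivalently, its restriction to the sphere solves the eigenvalue equation with eigenvalue $\nu^2-1$, without any condition at the collisions. Define $p$ and $q$ by $p+q=\nu-1$ and $p-q=j+3\kappa$. Near $z=0$, a $\nu$-solution expands on the harmonic functions
\begin{align*}
H^+_l&=z^{l+\kappa}Z^{p-l-\kappa}\bar Z^{q}\;{}_2F_1\big(l+\kappa-p,-q;\,l+\kappa+1;\,-|z/Z|^2\big),\\
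H^-_l&=\bar z^{\,l-\kappa}Z^{p}\bar Z^{q-l+\kappa}\;{}_2F_1\big(-p,l-\kappa-q;\,l-\kappa+1;\,-|z/Z|^2\big),
\end{align*}
with $l$ odd. Here $H^+_l$ and $H^-_{-l}$ are the two solutions in the Fourier mode $l$. We call $H^\pm_l$ \emph{regular} if $l\ge1$, and \emph{singular} otherwise.

\begin{lemma}\label{lem:beta}
If $\nu^2-1$ is not an eigenvalue in the sector $j$, a $\nu$-solution without singular terms is zero, and there is a unique $\nu$-solution of the form
$$\Psi_\nu=H^-_{-1}+\beta H^-_1+\beta'H^-_3+\text{other regular terms}.$$
The coefficients $\beta$ and $\beta'$ are even in $\nu$, and $\beta=\beta(\nu,j,\kappa)$ has the following properties.
\begin{enumerate}[$i)$]
\item It is holomorphic in $(\nu,\kappa)$ wherever the resolvent of $\A_\kappa$ exists, including at $\kappa=0$. For real $\kappa$, its poles are simple and lie among the levels and their opposites.
\item For $|j|\le1$, small complex $\kappa$ and $|\re\nu|\le5/2$, it is holomorphic and bounded by $C(1+|\nu|)^C$.
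\item The function $\beta(\cdot,0,0)$ has a pole at $\nu=3$.
\item $(1+\kappa)\beta(\nu,-j,-\kappa)=(1-\kappa)\beta(\nu,j,\kappa)$.
\end{enumerate}
\end{lemma}

The function $\beta$ is a Green function from the collision set to itself. We set
$$V(\nu,j,\kappa)=\frac{\kappa(1-\kappa)}{\nu}\big[\beta(\nu-1,j,\kappa)-\beta(\nu+1,j,\kappa)\big].$$

\begin{proposition}\label{prop:any}
For $j\in\Z$ and $\kappa\in(-1,1)$, Equation \eqref{eq:lattice} holds with $k=j+\kappa$, when $U(\cdot,k)$ and $U(\cdot,k+\eps)$ are replaced by $V(\cdot,j,\kappa)$ and $V(\cdot,j+\eps,\kappa)$.
\end{proposition}

\noindent Both statements are proved in Section \ref{sec:6}.

\subsection{The identification}

\begin{theorem}\label{theo:main}
\begin{enumerate}[$i)$]
\item Let $j\in\Z$, $\kappa\in(-1,1)$ and $k=j+\kappa$. For $|\re\nu|<2$,
$$\frac{48\sin(\pi k)}{\pi^2}\int_\C K_\nu(8|\zeta|)\,e^{4\re\zeta}\,\chi_k(\zeta)\,d^2\zeta=\frac{\kappa(1-\kappa)}{\nu}\big[\beta(\nu-1,j,\kappa)-\beta(\nu+1,j,\kappa)\big].$$
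\item For $k$ in a complex neighborhood of $0$,
$$4+2\psi(k)=E(k).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Point $i)$ states that $U(\nu,j+\kappa)=V(\nu,j,\kappa)$. Assume first that $|j|\le1$. By Lemma \ref{lem:beta} $ii)$ and the evenness of $\beta$, the Taylor coefficients of $V$ in $\kappa$ are holomorphic and of polynomial growth in $|\re\nu|<3/2$. For $j=0$, the coefficient of $\kappa$ is not zero, since by Lemma \ref{lem:beta} $iii)$ its continuation has a pole at $\nu=2$. Proposition \ref{prop:any} and Theorem \ref{theo:uni} $i)$ then give $U=V$ for small $\kappa$.

Next, \eqref{eq:lattice} is linear in $U(\nu,k+\eps)$, with the coefficient $\nu-\eps[U(\nu+1,k)-U(\nu-1,k)]$. This coefficient tends to $\nu$ as $\kappa\to0$. By induction, $U=V$ for every $j$ and small $\kappa$. Finally, if $\nu\in i\R\setminus\{0\}$, then $(\nu\pm1)^2$ is not real, and both sides are analytic in $\kappa\in(-1,1)$. The identity thus holds for these $\nu$, and then in the whole strip.

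For small real $k\ne0$, $U(\cdot,k)$ has a pole at $2+2\psi(k)$ by Theorem \ref{theo:uni} $ii)$. As $\beta(\cdot,0,k)$ is holomorphic near $1$, it must have a pole at $3+2\psi(k)$. The only level near $3$ is $E(k)-1$. This gives Point $ii)$ for real $k$, and for complex $k$ by analyticity.
\end{proof}

Together with Theorem \ref{theo:pen}, this proves \eqref{eq:main}. For loops, the decay exponent is given by the anyon spectrum for all real values of $k$.

\begin{corollary}
Let $k=j+\kappa$ with $0<|\kappa|<1$, and let $\nu_*$ be the lowest level of the sector $j$ which is a pole of $\beta$. There exists $A\ne0$ such that
$$F(r,k)\ \mathop{\sim}_{r\to0}\ A\,r^{\nu_*-3}.$$
If $\beta$ has no pole, $F(r,k)$ decays faster than any power of $r$.
\end{corollary}

\begin{proof}
For real $k$, the semigroup $(T^k_s)$ is strongly continuous, and $T_s^k$ is dominated by the Hilbert--Schmidt operator $T^0_s$. It is therefore compact. By Proposition \ref{prop:small}, for every $N$, $F(r,k)$ is a finite sum of terms $r^{a}P_a(\log r)$ up to an error $O(r^N)$, where $a\in\C$ and $P_a$ is a polynomial. In \eqref{eq:U}, the non-zero terms for which $\re a$ is minimal produce the first poles of $U(\cdot,k)$, at $\nu=2+a$ and of order $1+\deg P_a$. By Theorem \ref{theo:main}, all the poles are real and simple, and the first positive one is $\nu_*-1$.
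\end{proof}

\begin{remark}\ \\
- The limiting cumulant generating function of $\Theta_t$, on the scale $\log t$, is $\lambda\mapsto2-E(i\lambda)/2$ near $0$. It gives the growth of all the cumulants, and the large deviations of $\Theta_t/\log t$ near the origin.\\
- Conversely, Theorem \ref{theo:uni} determines the nonlinear ground state of three anyons from \eqref{eq:lattice} alone. In particular $E(k)=4+\frac92\log(\frac43)k^2+O(k^4)$, to be compared with the second order computations of \cite{KM,SVZ}.\\
- The left-hand side of Theorem \ref{theo:main} $i)$ only depends on $j+\kappa$. The sectors $(j,\kappa)$ and $(j+1,\kappa-1)$ thus have the same function $V$, which reflects the supersymmetry found by Sen \cite{Sen}.\\
- For the free process, we have proved \eqref{eq:main} only for small $k$. We do not know a pathwise explanation of Theorem \ref{theo:main}.
\end{remark}

\section{Appendix: Proofs of Lemma \ref{lem:beta} and Proposition \ref{prop:any}}\label{sec:6}

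\begin{proof}[Proof of Lemma \ref{lem:beta}]
On the sphere, write $|z|=\sin\rho$. The tube $\rho<\pi/6$ is disjoint from its two images under permutations. In this tube, each Fourier mode solves a radial equation, which depends on $\nu$ only through $\nu^2$. For two of its solutions, $\sin\rho\cos\rho\,(f_1f_2'-f_1'f_2)$ is constant. The radial part of $H^\pm_l$ is the Frobenius solution with leading term $\rho^{l\pm\kappa}$, so it is even in $\nu$.

A solution of class $H^1$ has no singular term. Conversely, a solution without singular terms agrees, mode by mode, with the $H^1$ solution of the Dirichlet problem in a thin tube. It thus belongs to the domain of $\A_\kappa$. This proves the uniqueness statements, and the evenness of $\beta$ and $\beta'$.

Let $f_\pm$ be the radial part of $H^\pm_1$, which is holomorphic in $(\nu,\kappa)$ for $|\kappa|<1$. The hypergeometric series show that $|f_\pm/\rho^{1\pm\kappa}-1|\le1/2$ for $\rho\le2\rho_0$, where $\rho_0=c/(1+|\nu|)$ and $c>0$ only depends on $j$. The function
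$$f(\rho)=2(1+\kappa)f_+(\rho)\int_\rho^{2\rho_0}\frac{d\rho'}{f_+(\rho')^2\sin\rho'\cos\rho'}$$
solves the radial equation of the mode $1$ and is equivalent to $\rho^{-1-\kappa}$ at $0$, including when $\kappa=0$. Multiply it by the angular factor of $H_1^+$, and by a cutoff equal to $1$ on $[0,\rho_0]$ and supported in $[0,2\rho_0)$. Extend it by antisymmetry, and call the result $\Xi$. The function $R=(\A_\kappa+1-\nu^2)\Xi$, computed pointwise, is smooth and vanishes near the collisions. We take
$$\Psi_\nu=\Xi-(\A_\kappa+1-\nu^2)^{-1}R .$$
This does not depend on $\rho_0$, which may be kept locally constant. The mode $-1$ of $\Psi_\nu-\Xi$ equals $\beta f_-$ on $[0,\rho_0]$, whence Point $i)$.

For small complex $\kappa$, the real part of the form of $\A_\kappa+1$ is at least $8$, since it is at least $9$ at $\kappa=0$. The resolvent above is thus uniformly bounded for $|\re\nu|\le5/2$. Moreover $\|R\|_2\le C\rho_0^{-C}$ and $|\beta|\le C\rho_0^{-C}\|\Psi_\nu-\Xi\|_2$, which gives Point $ii)$.

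For $j=\kappa=0$, Green's formula shows that $(9-\nu^2)\int\bar\phi_0\Psi_\nu$ is a non-zero constant, proportional to the Wronskian of $\rho$ and $1/\rho$. Hence $\Psi_\nu$ has a pole at $\nu=3$. Its residue is a multiple of $\phi_0$, which contains the term $\bar zZ$. This is Point $iii)$.

For Point $iv)$, we may assume that $\nu^2$ and $\kappa\ne0$ are real. The map $\Phi(y)\mapsto\overline{\Phi(\bar y)}$ fixes the $H^\pm_l$ on the sphere, so $\beta$ is real. The map $\Phi(y)\mapsto\Phi(\bar y)$ changes the signs of $j$ and $\kappa$, and exchanges $H^+_l$ and $H^-_l$. It provides, for $(j,\kappa)$, a solution $\tilde\Psi=H^+_{-1}+\tilde\beta H^+_1+\dots$ with $\tilde\beta=\beta(\nu,-j,-\kappa)$. We apply Green's formula to $\Psi_\nu$ and to the conjugate of $\tilde\Psi$, outside the three tubes. Only the modes $1$ and $-1$ contribute, and their Wronskians are $-2(1+\kappa)\tilde\beta$ and $2(1-\kappa)\beta$. Their sum must vanish.
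\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:any}]
By Lemma \ref{lem:beta} $iv)$, we have $V(\nu,-j,-\kappa)=-V(\nu,j,\kappa)$, so it is enough to treat $\eps=1$. We may also assume that $\kappa\ne0$ and that $\nu$ is neither real nor on a line $\re\nu\in\Z$.

The cubic $Z^3-3Zz^2$ is proportional to $y_1y_2y_3$. Its polarizations
$$D_3=\partial_Z(\partial_{\bar Z}^2-\partial_{\bar z}^2)-2\partial_z\partial_{\bar Z}\partial_{\bar z},\qquad D=\bar Z(\partial_{\bar Z}^2-\partial_{\bar z}^2)-2\bar z\,\partial_{\bar Z}\partial_{\bar z}$$
therefore commute with permutations. Set $\square=\partial_Z\partial_{\bar Z}+\partial_z\partial_{\bar z}$. If $\Phi$ is a $\nu$-solution, then $\square D\Phi=D_3\Phi$ and $\square(|y|^2D_3\Phi)=(\nu-2)D_3\Phi$. Hence $D_3$ and
$$D_1=(\nu-2)D-|y|^2D_3$$
map the $\nu$-solutions of the sector $j$ to the $(\nu-3)$-solutions and the $(\nu-1)$-solutions of the sector $j+1$, respectively.

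These operators shift the Fourier mode by $0$ or $2$, and they preserve the classes of the exponents of $z$ and $\bar z$ modulo $1$. They thus map $H^+_l$ to a combination of $H^+_l$ and $H^+_{l+2}$, and $H^-_l$ to a combination of $H^-_l$ and $H^-_{l-2}$. For $H_l^-$, the coefficients can be read on the terms which do not contain $z$. On harmonic functions, $D_3=\partial_Z(3\partial_{\bar Z}^2-\partial_{\bar z}^2)$. With $s=l-\kappa$, we find
\begin{align*}
-D_3H^-_l&=p\,\big[s(s-1)H^-_{l-2}-3(q-s)(q-s-1)H^-_l\big],\\
-D_1H^-_l&=(q-1)\big[s(s-1)H^-_{l-2}+(q-s)(2p-q+1+3s)H^-_l\big].
\end{align*}
With $K=k+2l$, the coefficients of $H^-_l$ in the brackets are
$$\sigma_3(\nu,K)=-\tfrac34(\nu-1-K)(\nu-3-K),\qquad\sigma_1(\nu,K)=\tfrac14(\nu-1-K)(\nu+1+3K).$$
Put $c=-\kappa(1-\kappa)$, $g=c\beta$ and $g_2=c(3-\kappa)(2-\kappa)\beta'$. After division by $-p$ or $-(q-1)$, the function $D_i\Psi_\nu$ equals
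$$(1+\kappa)(2+\kappa)H^-_{-3}+\big[g(\nu)+\sigma_i(\nu,k-2)\big]H^-_{-1}+c^{-1}\big[g_2(\nu)+\sigma_i(\nu,k+2)g(\nu)\big]H^-_1+\text{other regular terms}.$$
The first coefficient depends neither on $i$ nor on $\nu$. By Lemma \ref{lem:beta}, if two such functions have the same eigenvalue on the sphere, their difference is a multiple of the corresponding function $\Psi$ of the sector $j+1$.

We apply this to $D_1\Psi_{\nu+2}$ and $D_1\Psi_{-\nu}$, and then to $D_3\Psi_{\nu+2}$ and $D_1\Psi_\nu$. Write $g^\uparrow$ for the function $g$ of the sector $j+1$, $G=g(\nu+2)-g(\nu)$ and $G_2=g_2(\nu+2)-g_2(\nu)$. Since
$$\sigma_1(\nu+2,K)-\sigma_1(-\nu,K)=(K+1)(\nu+1),\qquad\sigma_3(\nu+2,K)-\sigma_1(\nu,K)=(K+1-\nu)(\nu+1),$$
the comparison of the coefficients of $H^-_1$ gives
\begin{align*}
G_2+\sigma_1(\nu+2,k+2)g(\nu+2)-\sigma_1(-\nu,k+2)g(\nu)&=g^\uparrow(\nu+1)\big[G+(k-1)(\nu+1)\big],\\
G_2+\sigma_3(\nu+2,k+2)g(\nu+2)-\sigma_1(\nu,k+2)g(\nu)&=g^\uparrow(\nu-1)\big[G+(k-1-\nu)(\nu+1)\big].
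\end{align*}
The unknown $G_2$ disappears by subtraction. Using
$$\sigma_1(\nu+2,K)-\sigma_3(\nu+2,K)=\nu(\nu+1-K),\qquad\sigma_1(\nu,K)-\sigma_1(-\nu,K)=\nu K,$$
we are left with
$$\nu(\nu-1-k)G+\nu(\nu+1)g(\nu)=\big[g^\uparrow(\nu+1)-g^\uparrow(\nu-1)\big]\big[G+(k-1)(\nu+1)\big]+\nu(\nu+1)g^\uparrow(\nu-1).$$
Recall that $V(\nu)=[g(\nu+1)-g(\nu-1)]/\nu$, and let $V^\uparrow$ be the same function in the sector $j+1$. Dividing by $\nu(\nu+1)$, we obtain
$$(\nu-1-k)V(\nu+1)+g(\nu)=V^\uparrow(\nu)\big[V(\nu+1)+k-1\big]+g^\uparrow(\nu-1).$$
All these functions are even. Changing $\nu$ into $-\nu$ and subtracting therefore gives
$$\nu\big[V(\nu+1)+V(\nu-1)+V^\uparrow(\nu)\big]=\big[V(\nu+1)-V(\nu-1)\big]\big[k+1+V^\uparrow(\nu)\big],$$
which is \eqref{eq:lattice}.
\end{proof}

\end{document}
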